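\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Def}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Reverse inequalities under rotational symmetry]{Reverse Faber--Krahn and Saint-Venant inequalities for convex domains with rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge3$. We prove that, among planar convex domains of given area that are invariant under rotation by $2\pi/N$, the regular $N$-gon has the largest first Dirichlet eigenvalue and the smallest torsional rigidity. It is the only extremal domain. Both inequalities have a remainder term whose constant is independent of $N$, and no reflection symmetry is assumed.

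A conformal map represents each competitor by a probability measure on the circle, and the regular polygon by a point mass. We average the rotations of the polygon's ground state, or of its torsion function, against this measure. The resulting trial function is exact for the polygon. For any other domain it produces a gain, given by the defect in Jensen's inequality, and a loss, given by the angular oscillation of the averaged function. Coefficient estimates show that the gain is the larger of the two for every $N\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The first Dirichlet eigenvalue and the torsional rigidity of a bounded open set $\Omega\subset\RR^2$ are
\[
 \lambda_1(\Omega)=\min_{v\in H^1_0(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2},
 \qquad
 T(\Omega)=\max_{v\in H^1_0(\Omega)\setminus\{0\}}\frac{\bigl(\int_\Omega v\bigr)^2}{\int_\Omega|\nabla v|^2}.
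\]
We use the scale-invariant quantities
\[
 \Phi(\Omega)=|\Omega|\,\lambda_1(\Omega),\qquad \Psi(\Omega)=T(\Omega)/|\Omega|^2 .
\]
The Faber--Krahn and Saint-Venant inequalities say that disks minimize $\Phi$ and maximize $\Psi$ \cite{PS}. Thin rectangles show that there are no bounds in the opposite direction, even for convex sets. A reverse inequality must therefore exclude elongation.

One way to do so is to optimize first over affine images, as in Ball's reverse isoperimetric inequality \cite{Ball}. Bucur and Fragal\`a \cite{BF} studied the corresponding problem of maximizing $\inf_{L\in GL_2}\Phi(LK)$ over convex sets $K$. By a partly numerical argument, they showed that the square is optimal among planar convex sets with two orthogonal axes of symmetry. Faifman and Polterovich \cite{FP} proved that the minimizing affine position is unique. They deduced that a planar convex set with a rotational symmetry of order at least three is already in that position.

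This leads to the problem considered here. For $N\ge3$, let $\K_N$ be the class of bounded open convex subsets of $\RR^2$ that are invariant under rotation by $2\pi/N$ about the origin. Which member of $\K_N$ is spectrally farthest from the disk? The natural candidate is the regular $N$-gon $R_N$. The results just quoted confirm this for the eigenvalue of sets having all eight symmetries of the square. We know of no earlier sharp result for any of the full classes $\K_N$.

Conformal transplantation comes close. Let $r(K)$ be the conformal radius of $K$ at the origin, and put
\[
 \omega(K)=\frac{|K|}{\pi r(K)^2},\qquad a_N=\omega(R_N).
\]
P\'olya and Szeg\H{o} \cite{PS} proved that
\begin{equation}\label{eq:PS}
 \lambda_1(K)\le j_0^2/r(K)^2,
\end{equation}
where $j_0$ is the first positive zero of the Bessel function $J_0$; see Hersch \cite{Hersch} for complements concerning symmetric membranes. The classical coefficient bounds for convex maps give $\omega\le a_N$ on $\K_N$, and so $\Phi\le\pi j_0^2a_N$. This exceeds $\Phi(R_N)$ by about $2.9\%$ for $N=3$ and $0.7\%$ for $N=4$. The underlying trial function is radial in the disk, while the ground state of $R_N$ is not, so this method is not sharp for any $N$.

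The problem is complementary to the polygonal conjectures of P\'olya and Szeg\H{o}, recently proved by Wang \cite{Wang}, by Bogosel, Bucur and Fragal\`a \cite{BBF} for torsion, and by Li \cite{Li} for the eigenvalue. According to those results, $R_N$ minimizes $\Phi$ and maximizes $\Psi$ among $N$-gons. We show that it does the opposite in $\K_N$.

\subsection{Main results}
For $K\in\K_N$ set
\[
 \Def(K)=\frac{\omega(R_N)}{\omega(K)}-1 .
\]
Lemma~\ref{lem:defect} shows that $\Def(K)\ge0$, with equality only when $K$ is a regular $N$-gon.

\begin{theorem}\label{thm:eig}
For every $N\ge3$ and every $K\in\K_N$,
\begin{equation}\label{eq:eig}
 \frac{\Phi(R_N)}{\Phi(K)}\ge1+\frac{\Def(K)}{10}.
\end{equation}
In particular, among the members of $\K_N$ of given area, the regular $N$-gons are the only maximizers of $\lambda_1$.
\end{theorem}

\begin{theorem}\label{thm:tor}
For every $N\ge3$ and every $K\in\K_N$,
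\begin{equation}\label{eq:tor}
 \frac{\Psi(K)}{\Psi(R_N)}\ge1+\frac{\Def(K)}{40}.
\end{equation}
In particular, among the members of $\K_N$ of given area, the regular $N$-gons are the only minimizers of $T$.
\end{theorem}

The remainder in \eqref{eq:eig} has the correct order in $N$. Indeed, taking $K$ to be a disk and applying \eqref{eq:PS} to $R_N$ shows that $1/10$ cannot be replaced by a number larger than $1$. The proofs require no computed eigenvalues. The decimal estimates involve only a few values of standard functions.

By \cite[Corollary~2.11]{FP}, each member of $\K_N$ minimizes $\Phi$ among its linear images. Theorem~\ref{thm:eig} therefore solves the affine problem in these classes.

\begin{corollary}
Suppose that an affine image of $K$ belongs to $\K_N$ for some $N\ge3$. Then $\inf_{L\in GL_2}\Phi(LK)\le\Phi(R_N)$, with equality exactly when $K$ is an affine image of $R_N$.
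\end{corollary}

\subsection{Outline of the proof}
Section~\ref{sec:model} maps a symmetry sector of $K$ conformally to a half-cylinder. The Dirichlet integral is then independent of $K$, and $N$ enters only through the parameter $s=2/N$. The area density of $K$ is a geometric mean of translates of the density of $R_N$, taken with respect to a probability measure $\mu$. It differs from the arithmetic mean of the same translates by a function $J\ge0$.

Our trial function is the arithmetic mean, with respect to $\mu$, of translates of the polygon's optimizer. The missing area $J$ lies mostly near the boundary, where the trial function is small. Removing it therefore improves the normalized quotient. Averaging translates costs an amount determined by the nonzero Fourier modes of the optimizer. Both effects vanish when $\mu$ is a point mass, and we compare them directly.

Section~\ref{sec:osc} bounds the nonzero modes of the ground state by a contraction argument. Section~\ref{sec:eig} completes the proof of Theorem~\ref{thm:eig}. In Section~\ref{sec:tor} the modes of the torsion function are computed explicitly and compared with $J$ one at a time.

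The treatment of regular polygons as perturbations of the disk through the Schwarz--Christoffel map goes back at least to Molinari \cite{Mol}. Half-cylinder coordinates with estimates for individual angular modes are used in \cite{Wang}, which also writes Schwarz--Christoffel densities as averages of translates. Fourier coefficients of the measure of exterior angles are central to \cite{CGHL}. Those two papers seek lower bounds for $\lambda_1$, and we do not use their estimates.

\section{The conformal model and the averaged trial function}\label{sec:model}

Fix $N\ge3$ and put $s=2/N\in(0,2/3]$. Dilate $K\in\K_N$ so that $r(K)=1$, and let $f:\DD\to K$ be the conformal map with $f(0)=0$ and $f'(0)=1$. By uniqueness, $f$ commutes with rotation by $2\pi/N$. Hence $1+zf''/f'$ is a function of $w=z^N$, and its real part is positive because $K$ is convex. The Herglotz formula \cite{Duren} gives a probability measure $\mu$ on $\RR/2\pi\mathbb Z$ such that
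\begin{equation}\label{eq:herglotz}
 f'(z)=\exp\Bigl(-s\int\log(1-we^{-i\xi})\dd\mu(\xi)\Bigr)=\sum_{k\ge0}c_kw^k .
\end{equation}
Point masses correspond to regular $N$-gons. We take $R_N$ to be the polygon with $\mu=\delta_0$. Its coefficients $b_k=(s)_k/k!$ are positive and decreasing in $k$.

Write $w=e^{-y+ix}$, with $(x,y)\in(\RR/2\pi\mathbb Z)\times(0,\infty)$. For a function $g$ on this half-cylinder, put
\[
 \av g=\frac1{2\pi}\iint g\dd x\dd y,\qquad \|g\|^2=\av{g^2},\qquad
 g=\sum_{m\in\mathbb Z}g_m(y)e^{imx},\qquad \tilde g=g-g_0 .
\]
We also write $g^\xi(x,y)=g(x-\xi,y)$ and $\mu*g=\int g^\xi\dd\mu(\xi)$. The densities of $K$ and $R_N$ are
\[
 \rho_K=e^{-sy}|f'|^2,\qquad \rho=e^{-sy}|1-w|^{-2s},
\]
and their total masses are $\A_K=\av{\rho_K}$ and $\A=\av\rho$.

Call $v$ \emph{admissible} if it comes from a function in $H^1_0(\DD)$ that is invariant under rotation by $2\pi/N$. Changing variables gives $|K|=(2\pi/N)\A_K$, so $\omega(K)=s\A_K$. It also gives, for nonzero admissible $v$,
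\begin{equation}\label{eq:quotients}
 \Phi(K)\le2\pi N\,\frac{\|\nabla v\|^2\A_K}{\av{\rho_Kv^2}},\qquad
 \Psi(K)\ge\frac{\av{\rho_Kv}^2}{2\pi N\|\nabla v\|^2\A_K^2}.
\end{equation}
Equality holds for the ground state and the torsion function of $K$, respectively. Both are admissible, by uniqueness.

With $\alpha_k=s+2k$, we have
\begin{equation}\label{eq:rhom}
 \rho_m(y)=\sum_{k\ge0}b_kb_{k+|m|}e^{-(s+|m|+2k)y},\qquad
 \A=\frac{a_N}{s}=\sum_{k\ge0}\frac{b_k^2}{\alpha_k}.
\end{equation}
The circumradius of $R_N$ is $N^{-1}B(1/N,1-2/N)$, where $B$ is the beta function. Hence $a_3=1.2905\ldots$ and $a_4=1.0942\ldots$. Since
\[
 \frac{a_N-1}{s^2}=\sum_{k\ge1}\Bigl(\frac{b_k}{s}\Bigr)^2\frac{s}{s+2k}
\]
increases with $s$, we obtain
\begin{equation}\label{eq:aN}
 a_N\le1+0.4s^2\le1.1\qquad(N\ge4).
\end{equation}
For the triangle we shall use
\begin{equation}\label{eq:a3}
 0.269<\sum_{k\ge2}\frac{b_k^2}{\alpha_k}=\frac32a_3-\frac32-\frac16<0.270\qquad(N=3).
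\end{equation}

Define
\[
 \hat\mu_m=\int e^{-im\xi}\dd\mu(\xi),\qquad \eps_m=1-|\hat\mu_m|^2,\qquad
 D_k=b_k^2-|c_k|^2,\qquad J=\mu*\rho-\rho_K .
\]
The identity $\eps_m=\iint(1-\cos m(\xi-\eta))\dd\mu(\xi)\dd\mu(\eta)$ shows that
\begin{equation}\label{eq:epsm}
 0\le\eps_m\le m^2\eps_1 .
\end{equation}

\begin{lemma}[The Jensen defect]\label{lem:defect}
We have $J\ge0$ and $J_0(y)=\sum_{k\ge1}D_ke^{-\alpha_ky}$, where
\begin{gather}
 D_1=s^2\eps_1,\qquad D_k\ge\frac{s}{1+s}\,\eps_1b_k^2\quad(k\ge2),\label{eq:D1}\\
 D_k\ge\frac{s\,b_k}{k}\sum_{m=1}^k\eps_mb_{k-m}\quad(k\ge1).\label{eq:D2}
\end{gather}
Moreover, $\Def(K)=\av J/\A_K$, and this vanishes only if $K$ is a regular $N$-gon.
\end{lemma}

\begin{proof}
By \eqref{eq:herglotz}, $\rho_K=\exp(\mu*\log\rho)$, so $J\ge0$ by Jensen's inequality. Parseval's identity gives the formula for $J_0$.

Logarithmic differentiation of \eqref{eq:herglotz} yields
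\[
 kc_k=s\sum_{m=1}^k\hat\mu_mc_{k-m},\qquad kb_k=s\sum_{m=1}^kb_{k-m}.
\]
By Cauchy--Schwarz,
\[
 \frac{|c_k|^2}{b_k}\le\frac sk\sum_{m=1}^k(1-\eps_m)\frac{|c_{k-m}|^2}{b_{k-m}}.
\]
Thus $d_k=D_k/b_k$ satisfies $d_0=0$, $d_1=s\eps_1$, and
\begin{equation}\label{eq:rec}
 d_k\ge\frac sk\sum_{m=1}^k\bigl[\eps_mb_{k-m}+(1-\eps_m)d_{k-m}\bigr].
\end{equation}
Induction gives $0\le d_k\le b_k$, and \eqref{eq:D2} follows.

Each bracket in \eqref{eq:rec} is at least $d_{k-m}$, and the first is at least $\eps_1b_{k-1}$. Therefore
\[
 d_k\ge\frac sk\Bigl(\eps_1b_{k-1}+\sum_{l\le k-2}d_l\Bigr).
\]
Put $e=s\eps_1/(1+s)$. Then $d_2\ge s^2\eps_1/2=eb_2$ and $d_0+d_1=e(b_0+b_1)$. Since $\eps_1\ge e$, induction gives $d_k\ge eb_k$ for all $k\ge2$. This proves \eqref{eq:D1}.

Finally, $\av J=\A-\A_K$, which gives the formula for $\Def(K)$. If $\av J=0$, then $\eps_1=0$, and $\mu$ is a point mass.
\end{proof}

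For a function $\psi$ of $y$, write
\[
 M_k[\psi]=\alpha_k\int_0^\infty e^{-\alpha_ky}\psi(y)\dd y .
\]
If $\psi$ is nondecreasing, then $M_k[\psi]$ is nonincreasing in $k$. If $0\le g(x,y)\le\psi(y)$ and $c$ is a constant, Lemma~\ref{lem:defect} gives
\begin{equation}\label{eq:gain}
 \av{J(c-g)}\ge\sum_{k\ge1}\frac{D_k}{\alpha_k}\bigl(c-M_k[\psi]\bigr).
\end{equation}

Let $u\ge0$ be a nonzero admissible function. It will be the ground state or the torsion function of $R_N$. Put
\[
 E=\|\nabla u\|^2=\sum_mE_m,\qquad E_m=\int_0^\infty\bigl(|u_m'|^2+m^2|u_m|^2\bigr)\dd y .
\]
The trial function for $K$ is $v=\mu*u$. It is admissible because translations in $x$ are rotations of the disk. Since $v_m=\hat\mu_mu_m$,
\begin{equation}\label{eq:delta}
 \|\nabla v\|^2=\int\av{\nabla u^\xi\cdot\nabla v}\dd\mu(\xi)=E-\delta,
 \qquad \delta:=\sum_{m\ne0}\eps_mE_m<E .
\end{equation}
Any upper bound for $u$ that depends only on $y$ also holds for $v$.

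To estimate the modes, we use the Green operator $G_m$ of $-\partial_y^2+m^2$ on $(0,\infty)$, with a Dirichlet condition at $0$. For $m\ge1$ its kernel is
\[
 G_m(y,\eta)=\frac{e^{-m|y-\eta|}-e^{-m(y+\eta)}}{2m}\ge0,
\]
and its norm on $L^2(0,\infty)$ is at most $m^{-2}$. We set $G_{-m}=G_m$ and $G_0(y,\eta)=\min(y,\eta)$. With $(\cdot,\cdot)$ denoting the inner product of $L^2(0,\infty)$, direct integration gives, for $\alpha,\beta>0$,
\begin{align}
 (e^{-\alpha y},G_me^{-\beta y})&=\frac1{(\alpha+m)(\beta+m)(\alpha+\beta)}&&(m\ge0),\label{eq:green1}\\
 \int_0^\infty G_m(y,\eta)^2\dd\eta&=\frac{1-(1+2my)e^{-2my}}{4m^3}&&(m\ge1).\label{eq:green2}
\end{align}

\section{Angular oscillation of the ground state}\label{sec:osc}

In this section and the next, $u>0$ is the ground state of $R_N$, normalized by $\av{\rho u^2}=\A$. Thus
\begin{equation}\label{eq:pde}
 -\Delta u=\Lambda\rho u,\qquad \Lambda=\frac{\lambda_1(R_N)}{N^2},\qquad
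 E=\Lambda\A=\frac{\Phi(R_N)}{2\pi N}.
\end{equation}
Set
\[
 \kappa=\Lambda\av{\rho u},\qquad F=-\Delta\tilde u,\qquad H=\|F\|,\qquad h^2=\sum_{m\ne0}m^2E_m .
\]
Cauchy--Schwarz gives $\kappa\le E$, and \eqref{eq:epsm} gives
\begin{equation}\label{eq:deltah}
 \delta\le\eps_1h^2\le h^2 .
\end{equation}

We also introduce
\[
 \Sigma(y)=\sum_{m\ne0}\int_0^\infty G_m(y,\eta)^2\dd\eta,\qquad
 \sigma(t)=\sum_{m\ge1}\frac1{m(m+t)^2}.
\]
By \eqref{eq:green2}, $\Sigma$ is increasing. Together with $(m+t)^2\ge4mt$, the same formula gives
\begin{equation}\label{eq:sigma}
 \int_0^\infty e^{-2ty}\Sigma(y)\dd y=\frac{\sigma(t)}{4t},\qquad \sigma(t)\le\frac{\pi^2}{24t}.
\end{equation}
Finally, put $C_0=\|y\tilde\rho\|$ and $C_1=\|\rho\sqrt\Sigma\|$. With $B_k=(2s)_k/k!$ and $t_k=k+s$, Parseval's identity gives $(\rho^2)_0=\sum_kB_k^2e^{-2t_ky}$. Hence
\begin{equation}\label{eq:C01}
 C_0^2=\sum_{k\ge1}\frac{B_k^2-\sum_{l=0}^kb_l^2b_{k-l}^2}{4t_k^3},\qquad
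 C_1^2=\sum_{k\ge0}\frac{B_k^2\,\sigma(t_k)}{4t_k}.
\end{equation}

\begin{lemma}[Oscillation estimate]\label{lem:osc}
We have $H<\infty$, $h\le H$, and
\begin{equation}\label{eq:phi}
 u(x,y)\le\phi(y):=\kappa y+H\sqrt{\Sigma(y)} .
\end{equation}
If $\theta:=\Lambda C_1<1$, then, with $L=\Lambda\kappa C_0$,
\begin{equation}\label{eq:Hh}
 H\le\frac{L}{1-\theta},\qquad h\le\sqrt{\frac58}\,L+\theta H .
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is bounded, and $\rho$ decays exponentially as $y\to\infty$. The only singularity of $\rho$ is at $(0,0)$. There $\rho\le Cd^{-4/3}$, where $d$ is the distance to that point. Thus $\rho u\in L^{4/3}$. Boundary $L^p$ estimates give $u\in W^{2,4/3}\subset C^{0,1/2}$ near $y=0$, so $u\le Cy^{1/2}$. It follows that $\rho u\le Cd^{-5/6}$ near $(0,0)$, and therefore $H<\infty$.

The mean $u_0$ is bounded and concave, vanishes at $0$, and satisfies $-u_0''=\Lambda(\rho u)_0$. Hence $u_0'(0)=\kappa$ and $0\le u_0\le\kappa y$. For $m\ne0$ we have $u_m=G_mF_m$. Cauchy--Schwarz in $\eta$ and $m$ gives $|\tilde u|\le H\sqrt\Sigma$, which proves \eqref{eq:phi}.

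Split $F=F^{(0)}+F^{(1)}$, where $F^{(0)}=\Lambda\tilde\rho u_0$ and $F^{(1)}$ is $\Lambda\rho\tilde u$ minus its mean in $x$. The preceding bounds give
\[
 \|F^{(0)}\|\le L,\qquad \|F^{(1)}\|\le\theta H .
\]
This proves the first inequality in \eqref{eq:Hh}.

Consider the seminorm defined by $\|g\|_*^2=\sum_{m\ne0}m^2(g_m,G_mg_m)$. It satisfies $\|g\|_*\le\|g\|$ and $\|F\|_*=h$. In particular, $h\le H$. It remains to show that $\|F^{(0)}\|_*^2\le\frac58L^2$.

For $m\ge1$ we have $0\le F^{(0)}_{\pm m}\le\Lambda\kappa y\rho_m$, and $G_m$ has a nonnegative kernel. By \eqref{eq:rhom}, it therefore suffices to prove
\begin{equation}\label{eq:58}
 m^2(ye^{-\alpha y},G_m(ye^{-\beta y}))\le\tfrac58\,(ye^{-\alpha y},ye^{-\beta y})
 \qquad(\alpha,\beta\ge m).
\end{equation}
By scaling, we may take $m=1$. Put $S=\alpha+\beta$ and $P=(\alpha+1)(\beta+1)$. Apply $\partial_\alpha\partial_\beta$ to \eqref{eq:green1}. The ratio of the two inner products in \eqref{eq:58} is then found to be
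\[
 \frac1P+\frac{S(S+1)}{P^2}.
\]
Since $P\ge4$ and $P-2S=(\alpha-1)(\beta-1)\ge0$, this is at most $\frac14+\frac12\cdot\frac34=\frac58$.
\end{proof}

\begin{lemma}[Explicit bounds]\label{lem:numbers}
If $N\ge4$, then
\[
 \kappa\le1.6s,\qquad H\le0.127,\qquad h^2/\Lambda\le0.176s^2,\qquad h^2/E\le0.022 .
\]
If $N=3$, then
\[
 \kappa^2=8/9,\qquad H\le0.334,\qquad h^2/\Lambda\le0.136,\qquad h^2/E\le0.071 .
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $N\ge4$.} Here $s\le1/2$. By \eqref{eq:PS} and \eqref{eq:aN},
\[
 \Lambda\le j_0^2s^2/4\le1.446s^2,\qquad \kappa\le E=\Lambda a_N/s\le1.6s .
\]
For $k\ge1$ we have $B_k\le2s\le1$, and for $k\ge0$ we have $s/t_k\le1/(2k+1)$. Thus \eqref{eq:sigma} and \eqref{eq:C01} give
\[
 sC_0^2\le\sum_{k\ge1}\frac1{(2k+1)^3}<0.052,\qquad
 s^2C_1^2\le\frac{\pi^2}{96}\sum_{k\ge0}\frac1{(2k+1)^2}<0.127 .
\]
Hence $\theta<0.26$, and Lemma~\ref{lem:osc} yields
\[
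 \frac{h^2}{\Lambda}\le\frac{H^2}{\Lambda}\le\frac{1.446\cdot2.56\cdot0.052}{0.74^2}\,s^3\le0.176s^2 .
\]
The other two bounds follow from $\Lambda\le1.446s^2$ and $E=\Lambda\A\ge\Lambda/s$.

\emph{Case 2: $N=3$.} In barycentric coordinates $\ell_i$, the ground state of an equilateral triangle is a multiple of $\sum_i\sin2\pi\ell_i$. This sum has mean $3/\pi$ and mean square $3/2$. Also $\Phi(R_3)=4\pi^2/\sqrt3$. Therefore
\[
 E=\frac{2\pi}{3\sqrt3},\qquad \kappa^2=\frac6{\pi^2}E^2=\frac89,\qquad
 0.624<\Lambda=\frac{2E}{3a_3}<0.625 .
\]

With $q=1/(3k+3)$,
\[
 (B_{k+1}/B_k)^3=(1+q)^3\le\frac{1+2q}{1-q}=\frac{t_{k+1}}{t_k}.
\]
Starting from $B_1=4/3$, we obtain $B_k^2\le1.27\,t_k^{2/3}$ for $k\ge1$.

We bound tails of series by using that a convex function is at most its average over a centered unit interval. The numerators for $k=1,2$ in the first series of \eqref{eq:C01} are $8/9$ and $130/81$. Hence
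\[
 C_0^2\le0.048+0.0212+\frac{1.27}4\int_{19/6}^\infty t^{-7/3}\dd t<0.121 .
\]
Next,
\[
 \int_c^\infty\frac{\mathrm dm}{m(m+t)^2}=\frac{\log(1+t/c)}{t^2}-\frac1{t(c+t)} .
\]
Taking $c=3/2$ and keeping the term $m=1$ of $\sigma$ gives
\[
 \sigma(2/3)<0.4951,\qquad \sigma(5/3)<0.2202,\qquad \sigma(8/3)<0.1281 .
\]
Taking $c=1/2$, and using $\log\frac{1+2t}{1+t}\le\frac{2t}{1+2t}$, gives
\[
 t^2\sigma(t)\le\log(1+t)\le\log t+1/t .
\]
The function $t^{-7/3}(\log t+1/t)$ is convex for $t\ge3$. Consequently,
\[
 C_1^2\le0.1857+0.0588+0.0291+\frac{1.27}4\int_{19/6}^\infty t^{-7/3}\Bigl(\log t+\frac1t\Bigr)\dd t<0.381,
\]
the last term being less than $0.1067$.

Thus $L<0.205$ and $\theta<0.386$. Now \eqref{eq:Hh} gives $H<0.334$ and $h<0.291$, and the remaining bounds follow.
\end{proof}

\section{The reverse Faber--Krahn inequality}\label{sec:eig}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
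Let $v=\mu*u$ and $c=1-\delta/E\in(0,1]$. Using $v^2\ge2u^\xi v-(u^\xi)^2$ and \eqref{eq:pde}, we find
\[
 \Lambda\av{\rho^\xi v^2}\ge2\av{\nabla u^\xi\cdot\nabla v}-E .
\]
Integrate in $\mu$ and apply \eqref{eq:delta}. This gives $\Lambda\av{(\mu*\rho)v^2}\ge E-2\delta$. Since $\rho_K=\mu*\rho-J$ and $\Lambda c\A=E-\delta$, it follows that
\begin{equation}\label{eq:balance}
 \av{\rho_Kv^2}-c\A_K\ge\av{J(c-v^2)}-\frac\delta\Lambda .
\end{equation}

Put $\eta_k=1-h^2/E-M_k[\phi^2]$, which is nondecreasing in $k$. By \eqref{eq:gain}, \eqref{eq:deltah} and \eqref{eq:phi},
\[
 \av{J(c-v^2)}\ge\M:=\sum_{k\ge1}\frac{D_k\eta_k}{\alpha_k}\ge\eta_1\av J .
\]
Minkowski's inequality and \eqref{eq:sigma} give
\begin{equation}\label{eq:mink}
 M_k[\phi^2]^{1/2}\le\frac{\sqrt2\,\kappa}{\alpha_k}+\frac{\pi H}{\sqrt{24\alpha_k}} .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 \eta_1\ge\tfrac12,\qquad \delta/\Lambda\le\tfrac45\M .
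\end{equation}

If $N\ge4$, Lemma~\ref{lem:numbers} and \eqref{eq:mink} give $M_1[\phi^2]\le0.261$, so $\eta_1\ge0.7$. Keeping only the term $k=1$ of $\M$, we obtain
\[
 \M\ge\frac{0.7s^2\eps_1}{2+s}\ge0.28s^2\eps_1,
 \qquad\text{while}\qquad \frac\delta\Lambda\le0.176s^2\eps_1 .
\]
If $N=3$, the same estimates give $M_1[\phi^2]\le0.399$ and $M_2[\phi^2]\le0.149$. Thus $\eta_1\ge0.53$ and $\eta_2\ge0.78$. By \eqref{eq:a3} and \eqref{eq:D1},
\[
 \M\ge\Bigl(\frac{0.53}6+0.78\cdot\frac25\cdot0.269\Bigr)\eps_1\ge0.172\,\eps_1,
 \qquad\text{while}\qquad \frac\delta\Lambda\le0.136\,\eps_1 .
\]
This proves \eqref{eq:claim} in both cases.

The right side of \eqref{eq:balance} is therefore at least $\M/5\ge\av J/10$. By \eqref{eq:quotients}, \eqref{eq:delta} and \eqref{eq:pde},
\[
 \frac{\Phi(R_N)}{\Phi(K)}\ge\frac{\av{\rho_Kv^2}}{c\A_K}
 \ge1+\frac{\av J}{10\A_K}=1+\frac{\Def(K)}{10}.
\]
The equality case follows from Lemma~\ref{lem:defect}.
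\end{proof}

\section{The reverse Saint-Venant inequality}\label{sec:tor}

Now let $u$ be the admissible solution of $-\Delta u=\rho$. It is $N^2$ times the torsion function of $R_N$. The quantities $E$, $E_m$, $\delta$ and $v$ from Section~\ref{sec:model} refer to this function. We have
\[
 u_m=G_m\rho_m\ge0,\qquad E=\av{\rho u},\qquad \Psi(R_N)=\frac{E}{2\pi N\A^2}.
\]
Put $\bar u=E/\A$ and $\tau=\av J/\A$. Since $\A_K\ge1/s$, we have $0\le\tau\le1-1/a_N$.

\begin{lemma}[A majorant for the torsion function]\label{lem:major}
There is a nondecreasing function $\phi$ with $u(x,y)\le\phi(y)$ such that the numbers
\[
 \gamma_k=\bar u-M_k[\phi],\qquad
 Z=\frac12\sum_{k\ge0}\frac{b_kb_{k+1}}{\gamma_{k+1}(s+1+2k)}
\]
satisfy $\gamma_1\ge0.26\,\bar u$ and $(1+\tau)Z\le0.94\cdot2s$.
\end{lemma}

\begin{proof}
In both cases below we use that $\gamma_k$ is nondecreasing and that $b_kb_{k+1}/(s+1+2k)\le b_k^2/\alpha_k$.

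\emph{Case 1: $N\ge4$.} Since $2s\le1$, Bernoulli's inequality gives
\[
 \rho\le e^{-sy}(1-e^{-y})^{-2s}\le\rho^*(y):=e^{-sy}\Bigl(1+\frac{2s\,e^{-y}}{1-e^{-y}}\Bigr).
\]
The Green function of the half-cylinder is positive, so $u\le\phi:=G_0\rho^*$. This function is nondecreasing. Using $1-e^{-\alpha_1y}\le\alpha_1(1-e^{-y})$ in the second term of $\rho^*$, we get
\[
 M_1[\phi]=\int_0^\infty\frac{1-e^{-\alpha_1y}}{\alpha_1}\rho^*(y)\dd y
 \le\frac1{2s(1+s)}+\frac{2s}{1+s}\le\frac1{3s^2}.
\]
By \eqref{eq:rhom} and \eqref{eq:green1}, $E\ge E_0\ge1/(2s^3)$. Hence $\bar u\ge1/(2.2s^2)$ by \eqref{eq:aN}. It follows that $\gamma_1\ge0.26\,\bar u$ and $\gamma_1\ge0.12/s^2\ge0.48$. Using \eqref{eq:aN} again,
\[
 Z\le\frac1{2\gamma_1}\Bigl(\frac s{1+s}+\frac{a_N-1}s\Bigr)\le\frac{1.4s}{0.96}.
\]
As $1+\tau\le1.1$, this gives $(1+\tau)Z\le1.61s$.

\emph{Case 2: $N=3$.} The triangle $R_3$ has height $\ell=\frac12B(\frac13,\frac13)=2.6499\ldots$. Its torsion function is the product of the distances to the three sides, divided by $\ell$. In particular, $\Psi(R_3)=\sqrt3/60$ and
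\[
 \bar u=\frac{\pi\sqrt3}{10}\,\A=1.0533\ldots .
\]
Since all $u_m$ are nonnegative, $u(x,y)\le\phi(y):=u(0,y)$.

The ray $x=0$ is mapped to the segment from a vertex to the center. The image of $(0,y)$ lies at distance
\[
 r(y)=\frac13\int_0^y\bigl(2\sinh(\eta/2)\bigr)^{-2/3}\dd\eta\le\min\{y^{1/3},2\ell/3\}
\]
from that vertex, and $\phi=\frac94(r^2-r^3/\ell)$. This expression increases with $r$ on $[0,2\ell/3]$, so $\phi$ is nondecreasing. Since $(2\ell/3)^3>5$ and $9/(4\ell)<1$, we also have
\[
 \phi(y)\le\tfrac94\bigl(y^{2/3}-y/\ell\bigr)+(y-5)_+ .
\]
Therefore, for $k\ge1$,
\[
 M_k[\phi]\le\frac94\Bigl(\frac{\Gamma(5/3)}{\alpha_k^{2/3}}-\frac1{\alpha_k\ell}\Bigr)+10^{-6}.
\]
This gives $M_1[\phi]<0.738$ and $M_2[\phi]<0.546$. Hence $\gamma_1>0.31>0.26\,\bar u$ and $\gamma_2>0.5$. By \eqref{eq:a3},
\[
 Z\le\frac12\Bigl(\frac{0.4}{0.31}+\frac{0.102+0.270}{0.5}\Bigr)<1.02 .
\]
Since $1+\tau<1.226$, we conclude that $(1+\tau)Z<1.251<0.94\cdot\frac43$.
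\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
By \eqref{eq:gain} and Lemma~\ref{lem:major},
\[
 \av{J(\bar u-v)}\ge\M:=\sum_{k\ge1}\frac{D_k\gamma_k}{\alpha_k}\ge\gamma_1\av J\ge0.26\,\tau E .
\]
For $m\ge1$ and $k\ge0$, put
\[
 p_{m,k}=\frac{b_kb_{k+m}}{\alpha_{k+m}},\qquad \beta_{m,k}=s+m+2k,\qquad
 W_m=\sum_{k\ge0}\frac{p_{m,k}\gamma_{k+m}}{k+m}.
\]
Inserting \eqref{eq:D2} into the definition of $\M$ gives
\begin{equation}\label{eq:MW}
 \M\ge s\sum_{m\ge1}\eps_mW_m .
\end{equation}

On the other hand, $E_m=(\rho_m,G_m\rho_m)$. By \eqref{eq:rhom}, \eqref{eq:green1}, the arithmetic--geometric mean inequality and Cauchy--Schwarz,
\[
 E_m=\sum_{k,l\ge0}\frac{p_{m,k}p_{m,l}}{\beta_{m,k}+\beta_{m,l}}
 \le\frac12\Bigl(\sum_{k\ge0}\frac{p_{m,k}}{\sqrt{\beta_{m,k}}}\Bigr)^2
 \le\frac{W_m}2\sum_{k\ge0}\frac{(k+m)p_{m,k}}{\gamma_{k+m}\beta_{m,k}} .
\]
We have $(k+m)p_{m,k}\le\frac12b_kb_{k+1}$, $\gamma_{k+m}\ge\gamma_{k+1}$ and $\beta_{m,k}\ge s+1+2k$. The last sum is thus at most $Z$. Combining this with \eqref{eq:MW} and Lemma~\ref{lem:major}, we obtain
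\begin{equation}\label{eq:loss}
 (1+\tau)\frac\delta2=(1+\tau)\sum_{m\ge1}\eps_mE_m\le\frac{(1+\tau)Z}{2s}\,\M\le0.94\,\M .
\end{equation}

The equation for $u$ and \eqref{eq:delta} give $\av{(\mu*\rho)v}=E-\delta$. Since $\bar u\av J=\tau E$, it follows from \eqref{eq:loss} that
\begin{align*}
 \av{\rho_Kv}&=(1-\tau)E-\delta+\av{J(\bar u-v)}\\
 &\ge(1-\tau)\Bigl(E-\frac\delta2\Bigr)+0.06\,\M
 \ge(1-\tau)\sqrt{E(E-\delta)}+0.015\,\tau E .
\end{align*}
Finally, $\A_K=(1-\tau)\A$ and $\Def(K)=\tau/(1-\tau)$. Hence \eqref{eq:quotients} yields
\[
 \frac{\Psi(K)}{\Psi(R_N)}\ge\frac{\av{\rho_Kv}^2}{(1-\tau)^2E(E-\delta)}
 \ge\bigl(1+0.015\,\Def(K)\bigr)^2\ge1+\frac{\Def(K)}{40}.
\]
Lemma~\ref{lem:defect} again gives the equality case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. (2) \textbf{44} (1991), 351--359.

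\bibitem{BBF} B. Bogosel, D. Bucur and I. Fragal\`a, \emph{Proof of the polygonal Saint-Venant inequality conjectured by P\'olya--Szeg\"o}, arXiv:2611.24573.

\bibitem{BF} D. Bucur and I. Fragal\`a, \emph{Blaschke--Santal\'o and Mahler inequalities for the first eigenvalue of the Dirichlet Laplacian}, Proc. London Math. Soc. (3) \textbf{113} (2016), 387--417.

\bibitem{CGHL} Z. Cheng, C. Gui, Y. Hu and Q. Li, \emph{The P\'olya--Szeg\H{o} conjecture for convex polygons with many sides}, arXiv:2609.18500.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{FP} D. Faifman and I. Polterovich, \emph{The Faber--Krahn position of convex bodies and Gaussian measure inequalities}, arXiv:2607.21539.

\bibitem{Hersch} J. Hersch, \emph{On symmetric membranes and conformal radius: some complements to P\'olya's and Szeg\"o's inequalities}, Arch. Rational Mech. Anal. \textbf{20} (1965), 378--390.

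\bibitem{Li} Y. Li, \emph{A proof of the polygonal Faber--Krahn inequality}, arXiv:2611.27968.

\bibitem{Mol} L. Molinari, \emph{On the ground state of regular polygonal billiards}, J. Phys. A \textbf{30} (1997), 6517--6524.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Wang} H. Wang, \emph{The P\'olya--Szeg\H{o} inequalities for polygons}, arXiv:2611.22305.

\end{thebibliography}

\end{document}
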